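\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}\newcommand{\D}{\mathbb D}\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}\newcommand{\bg}{\mathbf g}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Part}{Part}
\newtheorem{Th}{Theorem}[section]\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}\newtheorem{cor}[Th]{Corollary}
\title[A Marchenko--Pastur theorem for exchangeable vectors]{A necessary and sufficient Marchenko--Pastur theorem for exchangeable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benaych-Georges and Cabanal-Duvillard extended the Marchenko--Pastur theorem to exchangeable, possibly localized vectors, under assumptions on all their mixed moments. We find the exact condition for convergence: after centring, the norm of the vector and its ordered coordinates have to converge in law. We also classify the possible limits. They are indexed by L\'evy--Khintchine data marked by Kingman's simplex, and each is characterized by a fixed point equation with a unique solution. The main tool is a non-asymptotic estimate for sums of independent permutation invariant matrices of any rank, deformed by an arbitrary matrix, which needs no moment assumption. As applications, we get a criterion for convergence to the Marchenko--Pastur law and a scalar equation for the limit law of heavy-tailed sample correlation matrices.
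\end{abstract}

\section{Introduction}

The model introduced by Marchenko and Pastur in \cite{MP} is the $N\times N$ matrix
\begin{equation}\label{model}
D_N+\frac1N\sum_{i=1}^pX^i\,U_N^i(U_N^i)^*,\qquad p/N\to\lambda>0,
\end{equation}
where $D_N$ is deterministic, the weights $X^i$ are i.i.d., and the vectors $U_N^i$ are independent copies of a vector $U_N$. When the quadratic forms of $U_N$ concentrate, they described the limit spectral law by an equation for its Stieltjes transform. The concentration assumption has since been verified or weakened in many settings \cite{BZ,Ad,CM}, and it has been shown to be necessary for the Marchenko--Pastur limit in several of them \cite{Ya,DY,DH}.

For localized vectors, quadratic forms do not concentrate and other limits appear. Benaych-Georges and Cabanal-Duvillard \cite{BC} attached an ensemble $\PP^{(\mu)}_{U_N}$ to each infinitely divisible law $\mu$; for compound Poisson $\mu$, it is \eqref{model} with $D_N=0$ and a Poisson number of terms. Their main theorem states that the spectral law converges if $U_N$ is exchangeable and its mixed moments of all orders satisfy the conditions recalled in Section \ref{appmom}. The limit is described through its moments and by approximation.

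Later work has gone in two directions. For vectors with independent entries, general limit theorems are proved in \cite{Ju,BS}, following \cite{BDG}. For permutation invariant matrices, Male \cite{Ma} and Gabriel \cite{Ga} developed moment methods, the latter covering matrix L\'evy processes. Asymptotic freeness over the diagonal was proved in \cite{ACDGM} for a fixed number of such matrices, under norm or moment bounds; see \cite{Im} for rates.

In this paper we go beyond these results in three ways.
\begin{itemize}
\item We replace the hypothesis of \cite{BC} by a necessary and sufficient one (Theorem \ref{iff}).
\item We identify all the possible limits and characterize each by a closed equation (Theorem \ref{limit}).
\item We prove a finite-$N$ version of this equation for summands of any rank and any deformation, with no moment assumption (Theorem \ref{general}).
\end{itemize}
The equation can sometimes be reduced to a scalar one, as in the following example.

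\begin{Th}\label{heavy}
Let $\xi\in\C^N$ have i.i.d.\ entries such that $\PP(|\xi_1|>t)$ is regularly varying with index $-2\kappa$, where $0<\kappa<1$. Let $u^1,u^2,\dots$ be independent copies of $\xi/\|\xi\|$. Let $(Z_\tau)_{\tau\ge0}$ be the driftless subordinator with L\'evy density $\frac{\sin\pi\kappa}{\pi}y^{-1-\kappa}(1-y)^{\kappa-1}$ on $(0,1)$. As $p/N\to\lambda$, the empirical spectral law of $\sum_{i\le p}u^i(u^i)^*$ converges almost surely to the law $\nu$ on $[0,\infty)$ such that, for $t>\sqrt\lambda$,
\[
\int\frac{\nu(dx)}{x+t}=\E\frac1{Z_\tau+t},\qquad\text{$\tau$ being the unique solution of }\quad\tau\,\E\Big(1+\frac1{Z_\tau+t}\Big)^{\kappa}=\lambda .
\]
\end{Th}

Up to the usual adjustment of the mass at zero, $\nu$ is the heavy Marchenko--Pastur law, which Heiny and Yao \cite{HY} found through its moments. An implicit representation is given in \cite{DHY}, and a description by an operator on a tree, for $\lambda=1$, in \cite{HL}. What is new here is the scalar equation.

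Equations for the law of a diagonal entry of the resolvent are classical for sparse and heavy-tailed matrices \cite{KSV,BCC,Ju}. We derive ours by interpolating between the matrix and a random diagonal matrix. This is in the spirit of the differentiation in the number of summands used in \cite{MP}, and of the Poisson interpolation for diluted spin systems \cite{FL}.

Section 2 states the main results and Section 3 gives applications. Sections 4 to 8 contain the proofs. The appendix collects the standard inequalities and the moment formula of \cite{BC} that we use.

\section{The main results}

\subsection{A family of matrix ensembles}
We write $\tr=\frac1N\Tr$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Frobenius norms. Let $\one=(1,\dots,1)^T$ and $P=I-\one\one^*/N$. Since $\rank(M-PMP)\le2$, replacing $M$ by $PMP$ does not change limit spectral laws. A random matrix is \emph{invariant} if its law is preserved under conjugation by permutation matrices.

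Kingman's simplex \cite{Ki} is the set $\nabla$ of sequences $s_1\ge s_2\ge\dots\ge0$ with $s_0:=1-\sum_{l\ge1}s_l\ge0$. It is compact for the product topology. Let $\mathbb S_N$ be the set of unit vectors of $\C^N$ orthogonal to $\one$. For $u\in\mathbb S_N$, let $s(u)\in\nabla$ be the decreasing rearrangement of the numbers $|u_l|^2$.

Let $\Theta_N$ be a finite permutation invariant measure on $\R\times\mathbb S_N$, and $\Sigma_N$ its image under $(x,u)\mapsto(x,s(u))$. We denote by $\PP(\Theta_N)$ the infinitely divisible law on Hermitian matrices defined by
\begin{equation}\label{LK}
\log\E e^{i\Tr BM}=N\int\Big(e^{ixu^*Bu}-1-\frac{ixu^*Bu}{1+x^2}\Big)\frac{1+x^2}{x^2}\,\Theta_N(dx,du).
\end{equation}
Here and below, such integrands are extended by continuity.

This family contains the ensembles of \cite{BC}. Let $\mu$ be infinitely divisible, with exponent
\[
\Psi_\mu(\xi)=i\gamma\xi+\int\Big(e^{ix\xi}-1-\frac{ix\xi}{1+x^2}\Big)\frac{1+x^2}{x^2}\sigma(dx),
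\]
and let $U_N\in\C^N$ be exchangeable. The law $\PP^{(\mu)}_{U_N}$ has Fourier transform $\exp(N\E\Psi_\mu(U_N^*BU_N/N))$. It is defined whenever $\mu$ is compound Poisson or $\E\|U_N\|^4<\infty$.

Write $PU_N=\sqrt{Nr_N}\,u_N$ with $u_N\in\mathbb S_N$. We call $(r_N,r_Ns(u_N))$ the \emph{profile} of $U_N$. It belongs to the cone
\[
\mathcal C=\{(r,a):r\ge0,\ a=rs,\ s\in\nabla\},
\]
endowed with the product topology. We set $a_0=rs_0$. For a law $\rho$ on $\mathcal C$, define a number $\gamma_{\mu,\rho}$ and a measure $\Sigma_{\mu,\rho}$ on $\R\times\nabla$ by
\begin{equation}\label{data}
\gamma_{\mu,\rho}=\E_\rho\Big[\gamma r+\int\frac{xr(1-r^2)}{1+x^2r^2}\sigma(dx)\Big],\qquad
\Sigma_{\mu,\rho}(f)=\E_\rho\int f(xr,s)\frac{r^2(1+x^2)}{1+x^2r^2}\sigma(dx).
\end{equation}
Let $\rho_N$ be the law of the profile and $M\sim\PP^{(\mu)}_{U_N}$. Comparing Fourier transforms shows that
\begin{equation}\label{embed}
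PMP-\tfrac N{N-1}\gamma_{\mu,\rho_N}P\sim\PP(\Theta_N)\quad\text{for some $\Theta_N$ with }\Sigma_N=\Sigma_{\mu,\rho_N}.
\end{equation}

\subsection{Convergence of the empirical spectral law}
For $\eta>0$, let $\D=\{g\in\C:\Im g\ge\eta|g|^2\}$, a closed disc whose only real point is $0$. Let $L$ be a law on $\D$ with mean $m$, and let $g_1,g_2,\dots$ be i.i.d.\ with law $L$. Given $s\in\nabla$, put $Q=s_0m+\sum_{l\ge1}s_lg_l$. Choose independently an index $l\ge0$ with probability $s_l$, and set
\[
(w,q)=(s_l,\,Q-s_lg_l)\ \text{ if }l\ge1,\qquad(w,q)=(0,Q)\ \text{ if }l=0 .
\]
For a finite measure $\Sigma$ on $\R\times\nabla$, let $\mathcal Y(\Sigma,L)$ be the law of the complex variable $Y$ such that, with $\langle\xi,y\rangle=\Re(\bar\xi y)$,
\begin{equation}\label{Y}
\log\E e^{i\langle\xi,Y\rangle}=\int\E[k_\xi(x,w,q)]\,\Sigma(dx,ds),\quad
k_\xi=\frac{1+x^2}{x^2}\Big(\frac{e^{i\langle\xi,\frac{wx}{1+xq}\rangle}-1}{w}-\frac{i\langle\xi,x\rangle}{1+x^2}\Big).
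\end{equation}
By Lemma \ref{cont}, this law is well defined for $L\ne\delta_0$, and $\Im Y\le0$.

\begin{Th}\label{limit}
Let $\vartheta$ be a law on $\R$ and $\Sigma$ a finite measure on $\R\times\nabla$.

a) For $\Im z=\eta>0$, there is exactly one law $L\ne\delta_0$ on $\D$ such that
\begin{equation}\label{RDE}
\frac1{d+Y-z}\sim L\qquad\text{when $d\sim\vartheta$ and $Y\sim\mathcal Y(\Sigma,L)$ are independent.}
\end{equation}
Its mean equals $\int(x-z)^{-1}\Lambda(dx)$ for a probability measure $\Lambda=\Lambda(\vartheta,\Sigma)$, which depends continuously on $(\vartheta,\Sigma)$.

b) Let $D_N$ be real diagonal, with spectral law $\vartheta_N$, and let $M_N\sim\PP(\Theta_N)$. If $(\vartheta_N,\Sigma_N)\to(\vartheta,\Sigma)$ weakly, then the empirical spectral law of $D_N+M_N$ converges almost surely to $\Lambda(\vartheta,\Sigma)$.

c) Conversely, if the mean spectral laws of $D_N+M_N$ are tight, then $(\vartheta_N,\Sigma_N)$ is relatively compact. Hence the laws $\Lambda(\vartheta,\Sigma)$ are exactly the possible limits.
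\end{Th}

We now return to the ensembles of \cite{BC}. Let $M_N\sim\PP^{(\mu)}_{U_N}$. We say that \emph{the model converges for $\mu$} if, for all real diagonal $D_N$ whose spectral laws have a limit $\vartheta$, the empirical spectral law of $D_N+M_N$ converges almost surely to a deterministic probability measure. We set
\[
\Lambda_\rho(\vartheta,\mu)=\Lambda(\vartheta*\delta_{\gamma_{\mu,\rho}},\Sigma_{\mu,\rho}).
\]

\begin{Th}\label{iff}
For each $N$, let $U_N$ be any exchangeable vector.

a) The following are equivalent:
\begin{itemize}
\item[(i)] the profile of $U_N$ converges in distribution to a law $\rho$;
\item[(ii)] the model converges for every compound Poisson law;
\item[(iii)] the model converges for every Poisson law.
\end{itemize}

b) Suppose that $\E\|U_N\|^4<\infty$ for each $N$. The model converges for every infinitely divisible $\mu$, with a limit that is continuous in $\mu$, if and only if (i) holds and $(r_N^2)$ is uniformly integrable.

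In a) and b), the limit is $\Lambda_\rho(\vartheta,\mu)$.

c) Suppose that $r_N$ converges in law to a variable with a finite exponential moment. Then b) and the equivalence of (i) and (ii) remain true if only $D_N=0$ is allowed.
\end{Th}

We do not know whether the exponential moment can be removed from c). It is present under the hypothesis of \cite{BC} (Proposition \ref{BCcase}).

\subsection{Summands of any rank and arbitrary deformations}
Let $\HH$ be the set of $N\times N$ matrices $H$ with $\Im H:=(H-H^*)/2i\le-\eta$. An example is $A-z$, with $A$ Hermitian and $\Im z=\eta$. For $H\in\HH$, let $L[H]$ be the empirical law of the diagonal entries of $H^{-1}$; it is a law on $\D$. We denote by $W$ the $1$-Wasserstein distance.

Let $J$ be an invariant Hermitian random matrix with $J\one=0$, and let $p>0$. Let $M$ be the sum of a Poisson$(p)$ number of independent copies of $J$. For $\bg\in\D^N$, let $\Delta^{(l)}$ be $\diag(\bg)$ with its $l$-th entry replaced by $0$, and set
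\[
y_l(J,\bg)=\big[J(I+\Delta^{(l)}J)^{-1}\big]_{ll}.
\]
Given a law $L$ on $\D$, let $Y_L$ be a diagonal matrix with i.i.d.\ entries. Each entry is the sum of a Poisson$(p)$ number of independent copies of $y_1(J,\bg)$, where $\bg\sim L^{\otimes N}$ is independent of $J$.

For $K>0$, let $J_K=J1_{[-K,K]}(J)$, and put
\begin{gather*}
\delta_K=\frac pN\E\rank(J-J_K),\qquad v_K=p\,\E\tr J_K^2,\\
\eps_K=\frac{1+p|\E\tr J_K|}N+p\,\E\big[(\tr J_K)^2+(\tr J_K^2)^2\big].
\end{gather*}

\begin{Th}\label{general}
For every $H\in\HH$, the equation $L=\E L[H+Y_L]$ has a unique solution. For every $K>0$ and every matrix $B$ with $\|B\|\le1$,
\[
\E W(L[H+M],L)+\E\big|\tr B(H+M)^{-1}-\E\tr B(H+Y_L)^{-1}\big|\le\frac{8\delta_K}\eta+C\eps_K^{1/18},
\]
where $C$ depends only on $\eta$, $K$ and an upper bound for $v_K$.
\end{Th}

If $\rank J\le k$, the last term of $\eps_K$ is at most $(1+K^2)v_Kk/N$. Some term of this kind is needed, since for $J=P$ and $p=1$ the spectral law of $M$ stays random. We have not tried to optimize the exponent $1/18$.

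\section{Applications and examples}

\subsection{Classical and free infinitely divisible laws}
Let $\Sigma=\sigma\otimes\delta_s$ and $\vartheta=\delta_\gamma$. If $s=(1,0,\dots)$, then $(w,q)=(1,0)$, so \eqref{Y} is the L\'evy--Khintchine formula and $\Lambda=\mu$. If $s=0$, then $Y=\int\frac{x-m}{1+xm}\sigma(dx)$ is deterministic, and $\Lambda$ is the Bercovici--Pata image of $\mu$. The choice $s=(e^{-t},0,\dots)$ gives an equation for the interpolation $\Lambda_t$ of \cite{BC}.

The next statement shows that Theorem \ref{iff} contains the convergence theorem of \cite{BC}.

\begin{propo}\label{BCcase}
Under the hypothesis of \cite{BC}, the profile converges in law, $(r_N^2)$ is uniformly integrable, and the limit of $r_N$ has exponential moments.
\end{propo}

\subsection{A criterion for the Marchenko--Pastur law}
For self-normalized vectors with independent entries, criteria of the following kind are given in \cite{DY,DH}.

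\begin{cor}\label{MPcrit}
Let $U_N$ be exchangeable and $p/N\to\lambda>0$. The empirical spectral law of $\frac1N\sum_{i\le p}U_N^i(U_N^i)^*$ converges to the Marchenko--Pastur (free Poisson) law with parameter $\lambda$ if and only if, in probability,
\[
\|PU_N\|/\sqrt N\to1\qquad\text{and}\qquad\max_l|(PU_N)_l|/\sqrt N\to0 .
\]
\end{cor}

\subsection{Non-exchangeable vectors}
Let $A$ be Hermitian and $T$ invertible, and put $H=T^{-1}(A-z)(T^*)^{-1}$. Then $\Im H\le-\Im z/\|T\|^2$ and
\[
\tr(A+TMT^*-z)^{-1}=\tr\big[(T^*T)^{-1}(H+M)^{-1}\big].
\]
Thus Theorem \ref{general} also covers the vectors $TPU_N$, for $T$ and $T^{-1}$ bounded, together with a deformation $A$ that need not be diagonal.

\section{Preliminaries for the proof of Theorem \ref{general}: resolvents and permutations}

In Sections 4 and 5, $J$ is Hermitian with $J\one=0$ and $\|J\|\le K$, unless otherwise stated. Constants $C$ may depend on $\eta$ and $K$. We write $X^o$ for the off-diagonal part of $X$, and $j_l=\|Je_l\|$.

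\subsection{Resolvents}
If $H\in\HH$ and $X=H^{-1}$, then $\|X\|\le1/\eta$ and $\Im X\ge\eta X^*X$. Put $\tilde X=(H+J)^{-1}$. We have
\begin{equation}\label{T}
T(X):=J(I+XJ)^{-1}=J-J\tilde XJ,\qquad\tilde X=X-XT(X)X,\qquad\|\tilde X\|\le1/\eta,
\end{equation}
as well as $\Im T(X)\le0$ and
\begin{equation}\label{TT}
T(X)-T(X')=-T(X)(X-X')T(X').
\end{equation}
Since $(I+XJ)^{-1}=I-\tilde XJ$ is bounded, these relations extend by continuity to all diagonal $X$ with entries in $\D$. By \eqref{T}, the $l$-th row and column of $T(X)$ have norm at most $Cj_l$, and $|T(X)_{ll}-J_{ll}|\le Cj_l^2$.

Let $t_l=T(\diag\bg)_{ll}$ and $y_l=y_l(J,\bg)$. By \eqref{TT}, $t_l=y_l/(1+g_ly_l)$. Hence, with primes referring to a second vector $\bg'$,
\[
y_l-y_l'=\big(t_l-t_l'+t_lt_l'(g_l-g_l')\big)(1+g_ly_l)(1+g_l'y_l').
\]
Taking the trace norm in \eqref{TT} to bound $\sum_l|t_l-t_l'|$, we get
\begin{equation}\label{Lip}
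\sum_l|y_l(J,\bg)-y_l(J,\bg')|\le C\sum_lj_l^2\,|g_l-g_l'|.
\end{equation}

\subsection{Random permutations}
\begin{lem}\label{perm}
Let $Z$ be a fixed matrix with $Z\one=Z^*\one=0$, conjugated by a uniform permutation. Put $\kappa=\|Z\|_2^2+|\Tr Z|^2$. For $N$ larger than an absolute constant $N_0$ and any deterministic $X$:

a) $\E|\Tr ZX|^2\le C\kappa\|X\|^2$ and $\E|\Tr ZX^o|^2\le C\kappa\|X\|_2^2/N^2$;

b) $\|\E ZX^oZ\|_1\le C\kappa\|X\|/N$;

c) if $Z$ is Hermitian, $\E\|ZX^oZ\|_2^2\le C\|Z\|_2^4\|X\|_2^2/N^2$.
\end{lem}

\begin{proof}
Let $Z'$ be $Z$ or $\bar Z$. The permutation invariant tensors of order four are spanned by the indicators that the indices agree on each block of a partition of $\{1,2,3,4\}$. Applying $P^{\otimes4}$ kills those with a singleton. Hence
\[
\E Z_{ab}Z'_{cd}=\alpha_1P_{ab}P_{cd}+\alpha_2P_{ac}P_{bd}+\alpha_3P_{ad}P_{bc}+\alpha_4\sum_lP_{al}P_{bl}P_{cl}P_{dl}.
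\]
Take the scalar product with each of these four tensors. The left side gives $\Tr Z\Tr Z'$, $\Tr Z^TZ'$, $\Tr ZZ'$ and $\sum_lZ_{ll}Z'_{ll}$, all bounded by $\kappa$. The first three tensors have squared norm $(N-1)^2$, and all other entries of the Gram matrix are $N+O(1)$. In the unknowns $N^2\alpha_1,N^2\alpha_2,N^2\alpha_3,N\alpha_4$, the matrix of the system therefore tends to a triangular matrix with unit diagonal. So these unknowns are $O(\kappa)$. Consequently,
\begin{gather*}
\E|\Tr ZX|^2\le C\kappa N^{-2}\big(|\Tr PX|^2+\|X\|_2^2\big)+C\kappa N^{-1}\sum_l|(PXP)_{ll}|^2,\\
\E ZXZ=\alpha_1PXP+\alpha_2PX^TP+\alpha_3\Tr(PX)P+\alpha_4P\diag(PXP)P .
\end{gather*}
If $X$ has zero diagonal, then $|\Tr PX|\le\|X\|$ and $\sum_l|(PXP)_{ll}|^2\le9\|X\|^2/N$. This gives a) and b).

For c), diagonalize $Z$ and write $\|ZX^oZ\|_2^2=\sum_{i,k}\lambda_i^2\lambda_k^2|\xi_i^*X^o\xi_k|^2$. Then apply a) to the matrices $\xi_k\xi_i^*$.
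\end{proof}

\section{Proof of Theorem \ref{general}}

\subsection{Adding one summand}
Let $\|B\|\le1$ and $R\ge1$. Let $\varphi:\C\to\R$ be $1$-Lipschitz, with second and third derivatives bounded by $R$. Put
\[
F(H)=\sum_i\varphi\big((BH^{-1})_{ii}\big).
\]
The next lemma compares the addition of $J$ with the addition of a single diagonal entry. We write $E_l=e_le_l^*$.

\begin{lem}\label{key}
Let $N\ge N_0$ and $H\in\HH$. Let $J$ be a fixed matrix conjugated by a uniform permutation, and let $\bg\sim L^{\otimes N}$ be independent of $J$. Let $\ell$ be the differential of $F$ at $H$, and set
\begin{align*}
\mathcal A&=\E\big[F(H+J)-F(H)-\ell(J)\big],\\
\mathcal B&=\sum_l\E\big[F(H+y_l(J,\bg)E_l)-F(H)-\ell(J_{ll}E_l)\big].
\end{align*}
With $\beta=\tr J^2$, $\tau=\tr J$ and $\epsilon=\beta^{5/4}+\beta N^{-1/6}+|\tau|\beta^{1/2}$, we have
\[
|\mathcal A-\mathcal B|\le CN\beta\,W(L[H],L)+CRN\epsilon .
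\]
\end{lem}

\begin{proof}
Note that $\tau^2\le\beta\le K^2$ and $j_l\le K$. Also $\E j_l^2=\beta$, and $\E j_l^2j_k^2\le2\beta^2$ for $k\ne l$.

Let $G=H^{-1}$, let $\Delta=\diag(\bg^0)$ be its diagonal part, and put $z_i(Z)=(BGZG)_{ii}$. Write
\[
\sum_i\big[\varphi((BG)_{ii}-z_i(Z))-\varphi((BG)_{ii})\big]=\ell(Z)+\Psi(Z),\qquad\Psi(Z)=\sum_i\psi_i(z_i(Z)),
\]
where each $\psi_i$ vanishes at $0$ together with its gradient. We have $\ell(Z)=\Re\Tr XZ$ for some $X$ with $\|X\|\le C$, and $\|z(Z)\|\le C\|Z\|_2$.

Put $T=T(G)$, $T_0=T(\Delta)$, and let $T_1=\diag(t_l)$ be the diagonal part of $T_0$. By \eqref{T}, $\mathcal A=\E[\ell(T-J)+\Psi(T)]$.

\emph{Step 1: the linear part.} By \eqref{T} and \eqref{TT},
\[
T-T_0=-(I-J\tilde G)\,JG^oJ\,(I-\tilde\Delta J).
\]
Lemma \ref{perm} c) gives $\E\|JG^oJ\|_2^2\le CN\beta^2$, so that
\begin{equation}\label{TT0}
\E\|T-T_0\|_2^2\le CN\beta^2,\qquad\E\|T-T_0+JG^oJ\|_1\le C\|J\|_2\,\E\|JG^oJ\|_2\le CN\beta^{3/2}.
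\end{equation}
Together with Lemma \ref{perm} b), this gives $|\E\ell(T-T_0)|\le CN\epsilon$.

Next, round $\Delta$ to a diagonal matrix $\Delta'$ whose entries take at most $n=\lceil N^{2/3}\rceil$ values in $\D$, with $\|\Delta-\Delta'\|\le Cn^{-1/2}$. By \eqref{TT}, $\|T_0-T(\Delta')\|_1\le CN\beta n^{-1/2}$.

Let $S=\E[T(\Delta')-J]=-\E J\tilde\Delta'J$. Since $\E J^2=\frac{N\beta}{N-1}P$, we have $\|S\|\le C\beta$. Moreover, $S$ commutes with the permutations that preserve the level sets of $\Delta'$. So $S^o$ is the sum of a block-constant matrix, of rank at most $n$, and a diagonal matrix. On a level set of size $k\ge2$, the entries of this diagonal matrix are at most $\|S^o\|/(k-1)$ in modulus; on singletons we take them to be $0$. Hence $\|S^o\|_1\le4n\|S^o\|\le Cn\beta$.

Thus $|\E\ell((T_0-J)^o)|\le CN^{2/3}\beta$, and altogether
\[
|\E\ell(T-J)-\E\ell(T_1-\diag J)|\le CN\epsilon .
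\]

\emph{Step 2: replacing $\Psi(T)$ by $\Psi(T_1)$.} We write
\[
T-T_1=(T-T_0)+J^o-(J\tilde\Delta J)^o,
\]
and note that $z_i(Z)=u^*Zv$ for some deterministic $u,v$ of norm at most $C$. The first term is controlled by \eqref{TT0}. For the second, Lemma \ref{perm} a) gives $\E|u^*J^ov|^2\le C(\beta/N+\tau^2)$.

For the third, we use the identity $u^*Z^ov=4\E_I[u_I^*Zv_{I^c}]$, where $I$ is a uniform random subset of $\{1,\dots,N\}$ and $u_I$ is the restriction of $u$ to $I$. It reduces the problem to bounding $\E\|Ju\|^2\|Jv\|^2$ when $u$ and $v$ have disjoint supports. We have
\[
\|Ju\|^2=\sum_l|u_l|^2j_l^2+\Tr\big(J^2(uu^*)^o\big).
\]
The first term is $O(\beta^{1/2})$ in $L^2$. The second is $O(\beta)$ in $L^2$, by Lemma \ref{perm} a). As the supports are disjoint, the product of the first terms for $u$ and for $v$ has mean $O(\beta^2)$. Hence $\E\|Ju\|^2\|Jv\|^2\le C\beta^{3/2}$.

We have proved that $\E\|z(T)-z(T_1)\|^2\le CN(\beta^{3/2}+\beta/N+\tau^2)$. Since $z(T)$ and $z(T_1)$ have norm at most $C\sqrt{N\beta}$, it follows that
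\[
\E|\Psi(T)-\Psi(T_1)|\le CRN\epsilon .
\]

\emph{Step 3: separating the coordinates.} We have $z_i(T_1)=\sum_lx_l$, where $x_l=\omega_{il}t_l$ and $\omega_{il}=(BG)_{il}G_{li}$. Note that $\sum_l|\omega_{il}|\le C$. Adding the $x_l$ one at a time and using Taylor's formula, we get
\[
\psi_i\Big(\sum_lx_l\Big)-\sum_l\psi_i(x_l)=\sum_{k<l}D^2\psi_i(0)[x_k,x_l]+O\Big(R\sum_{k<l}\sum_h|x_kx_lx_h|\Big).
\]
For $k\ne l$ and any $h$, we have $\E j_kj_lj_h\le C\beta^{3/2}$. This bounds the remainder, and also the error made by replacing $t_k,t_l$ with $J_{kk},J_{ll}$ in the first sum. Finally, $J_{kk}$ and $J_{ll}$ are real, and $|\E J_{kk}J_{ll}|\le2\tau^2+2\beta/N$. Therefore
\[
\Big|\E\Psi(T_1)-\sum_l\E\Psi(t_lE_l)\Big|\le CRN\epsilon .
\]

Put $h_l(y)=F(H+yE_l)-F(H)$, a $C$-Lipschitz function on $\{\Im y\le0\}$. By the Sherman--Morrison formula, $(\ell+\Psi)(t_lE_l)=h_l(y_l(J,\bg^0))$. So Steps 1 to 3 show that, up to $O(RN\epsilon)$, $\mathcal A$ equals $\mathcal B$ with $\bg$ replaced by $\bg^0$.

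\emph{Step 4: replacing $\bg^0$ by $\bg$.} Let $\nu_l$ be the law of $y_l(J,\bg^0)$, let $\bar\nu$ be the average of the $\nu_l$, and let $\nu$ be the common law of the $y_l(J,\bg)$. It remains to bound $W(\nu_l,\nu)$.

By invariance of $J$, $\nu_k$ is the law of $y_l(J,\bg')$, where $\bg'$ is $\bg^0$ with its entries $k$ and $l$ exchanged. This exchange modifies $\Delta^{(l)}$ in the entry $k$ only. By \eqref{TT}, it modifies $y_l$ by at most $Cj_l|T(\Delta^{(l)})_{lk}|$. Averaging over $k$ gives $W(\nu_l,\bar\nu)\le C\beta N^{-1/2}$.

The law $\bar\nu$ does not depend on the order of the entries of $\bg^0$. Given $\bg$, order them so as to match $\bg$ optimally. If $\hat L$ is the empirical law of $\bg$, then \eqref{Lip} gives
\[
W(\bar\nu,\nu)\le C\beta\,\E W(L[H],\hat L).
\]
Finally, $\E W(\hat L,L)\le CN^{-1/6}$, by \eqref{smooth} with $\delta=N^{-1/6}$.
\end{proof}

\subsection{The case of bounded summands}
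Put $b=p\,\E\tr J$, $\bar M=M-\E M$ and $\bar Y=Y_L-bI$.

\begin{propo}\label{stab}
Let $J$ be invariant, with $\|J\|\le K$ and $p\,\E\tr J^2\le v$. Put $\eps=N^{-1}+p\,\E[(\tr J)^2+(\tr J^2)^2]$. For every $H\in\HH$, every $\|B\|\le1$ and every law $L$ on $\D$,
\begin{multline*}
\E W(L[H+\bar M],L)+\E\big|\tr B(H+\bar M)^{-1}-\E\tr B(H+\bar Y)^{-1}\big|\\
\le C\big(W(\E L[H+\bar Y],L)+\eps^{1/18}\big),
\end{multline*}
with $C=C(\eta,K,v)$.
\end{propo}

\begin{proof}
The left side is bounded, so we may assume that $\eps\le1/N_0$. For $\theta\in[0,1]$, let $H_\theta=H+\bar M_\theta+\bar Y_{1-\theta}$. Here the two terms are independent, and the index $\theta$ means that $p$ is replaced by $\theta p$. Put $\phi(\theta)=\E W(L[H_\theta],L)$.

The derivative of $\E F(H_\theta)$ is $p\,\E[\mathcal A-\mathcal B]$, evaluated at $H_\theta$. H\"older's inequality gives $p\,\E\epsilon\le C\eps^{1/6}$. So Lemma \ref{key} yields
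\begin{equation}\label{deriv}
\frac1N\Big|\frac d{d\theta}\E F(H_\theta)\Big|\le C\phi(\theta)+CR\eps^{1/6}.
\end{equation}

We next bound the fluctuations. Adding $J$ changes $F$ by $\ell(J)+O(RN\beta)$. By Lemma \ref{perm} a), the mean square of $\ell(J)$ over the permutation is at most $C(N\beta+N^2\tau^2)$. Adding $y_lE_l$ changes $F$ by $O(j_l)$. The Poincar\'e inequality \eqref{poinc} then gives
\begin{equation}\label{var}
\Var\big(F(H_\theta)/N\big)\le CR^2\eps .
\end{equation}
This uses only the first two derivatives of $\varphi$.

Now take $B=I$. By \eqref{var} and \eqref{smooth},
\[
\E W(L[H_\theta],\E L[H_\theta])\le C\delta+C\delta^{-4}\eps^{1/2}.
\]
Any $1$-Lipschitz function is within $\delta$ of an admissible $\varphi$ with $R=C\delta^{-2}$. Hence, by \eqref{deriv},
\[
W(\E L[H_\theta],\E L[H_0])\le C\int_0^\theta\phi+C\delta+C\delta^{-2}\eps^{1/6}.
\]
With $\delta=\eps^{1/18}$, we obtain
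\[
\phi(\theta)\le W(\E L[H_0],L)+C\eps^{1/18}+C\int_0^\theta\phi,
\]
and Gronwall's lemma bounds $\phi$. For general $B$, apply \eqref{deriv} and \eqref{var} with $\varphi=\Re$ and $\varphi=\Im$.
\end{proof}

We have $\E M=\frac N{N-1}bP$, which differs from $bI$ by $\frac b{N-1}I$ plus a matrix of rank one. Apply the proposition to $H+bI$ and use \eqref{rank}. This shows that it remains true with $M$ and $Y_L$ in place of $\bar M$ and $\bar Y$, provided that $|b|/N$ is added to $\eps$. We use it in this form in the next subsection.

\subsection{Extension to unbounded summands and uniqueness}
Let $J$ now be arbitrary. The map $L\mapsto\E L[H+Y_L]$ is continuous on the compact convex set of laws on $\D$. It therefore has a fixed point $L$, by Schauder's theorem.

Fix $N$, and consider the following model in dimension $nN$. Let $H^{(n)}$ and $B^{(n)}$ be direct sums of $n$ copies of $H$ and $B$. Let $M^{(n)}$ be the sum of a Poisson$(np)$ number of independent copies of $J\oplus0$, each conjugated by a uniform permutation. In this model the entries of $Y_L$ have the same law as before, $\delta_K$ and $v_K$ are unchanged, and $\eps_K$ is divided by $n$. We claim that, in probability as $n\to\infty$,
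\begin{equation}\label{tensor}
L[H^{(n)}+M^{(n)}]\to L,\qquad\tr B^{(n)}(H^{(n)}+M^{(n)})^{-1}\to\E\tr B(H+Y_L)^{-1}.
\end{equation}

To see this, split $M^{(n)}=M'+M''$ and $Y_L=Y'+Y''$, according to whether $\|J\|\le K$ or not. The law of large numbers over the $n$ blocks gives
\[
\E\big[L[H^{(n)}+Y''+Y']\,\big|\,Y''\big]\to L,
\]
and likewise for the trace. Apply Proposition \ref{stab} to $H^{(n)}+Y''\in\HH$, conditionally on $Y''$. It gives \eqref{tensor} with $Y''+M'$ in place of $M^{(n)}$. Both $Y''$ and $M''$ have mean rank at most $nNp\,\PP(\|J\|>K)$. Letting $K\to\infty$ and using \eqref{rank} proves the claim.

The left sides of \eqref{tensor} do not depend on the choice of $L$, so the fixed point is unique.

Now apply \eqref{tensor} to $J$ and to $J_K$. By \eqref{rank}, each of the two limits changes by at most $2\delta_K/\eta$ when $J$ is replaced by $J_K$. The same bound holds, in mean, for $L[H+M]$ and $\tr B(H+M)^{-1}$. Proposition \ref{stab}, applied to $J_K$ and its fixed point, completes the proof of Theorem \ref{general}. \qed

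\section{Proof of Theorem \ref{limit}}

\subsection{Continuity of the equation}
\begin{lem}\label{cont}
Formula \eqref{Y} defines a law on $\{\Im y\le0\}$, which depends continuously on $(\Sigma,L)$ for $L\ne\delta_0$. Among measures $\Sigma$ carried by a fixed set $[-K,K]\times\nabla$, the restriction $L\ne\delta_0$ is not needed.
\end{lem}

\begin{proof}
Put $e(t)=(e^{it}-1-it)/t^2$. Then
\[
k_\xi=i\Big\langle\xi,\frac{x-q}{1+xq}\Big\rangle+w(1+x^2)\Big\langle\xi,\frac1{1+xq}\Big\rangle^2e\Big(\Big\langle\xi,\frac{wx}{1+xq}\Big\rangle\Big),
\]
which is continuous on $\R\times[0,1]\times\D$. For a continuous function $f$,
\[
\E f(w,q)=\E f(0,Q)+\sum_{l\ge1}s_l\,\E\big[f(s_l,Q-s_lg_l)-f(0,Q)\big].
\]
Since $s_l\le1/l$, this series converges uniformly in $(s,L)$. So does $Q=m+\sum_ls_l(g_l-m)$, in $L^2$. Hence $\E k_\xi$ is continuous in $(\xi,x,s,L)$.

For $|x|\ge1$, the bound $|x/(1+xq)|\le1/\Im q$ gives $|k_\xi|\le C_\xi\big(1+(w/\eta+\Im q)^{-1}\big)$. Each $g_l$ is independent of $Q-s_lg_l$ and satisfies $\Im g_l\le1/\eta$. Therefore
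\[
\E\frac{\Im m}{w/\eta+\Im q}\le\E\Big[1_{\Im Q>0}\,\frac{s_0\Im m+\sum_ls_l\Im g_l}{\Im Q}\Big]\le1 .
\]
Thus $|\E k_\xi|\le C_\xi(1+1/\Im m)$ for all $x$, with $C_\xi$ locally bounded. It follows that the right side of \eqref{Y} is continuous in $(\xi,\Sigma,L)$.

Suppose that $\Sigma$ is finitely supported, on points with $x\ne0$, $s_0=0$ and finitely many nonzero $s_l$. Then \eqref{Y} is the exponent of a compound Poisson law on $\{\Im y\le0\}$, shifted by a real number. Such measures are dense, so L\'evy's continuity theorem concludes the proof.
\end{proof}

\subsection{Convergence and uniqueness}\label{conv}
Every $(\vartheta,\Sigma)$ is the limit of some $(\vartheta_N,\Sigma_N)$. Indeed, given $s$, take the coordinates $\sqrt{s_l}$ for $l\le\sqrt N$, and spread the remaining mass evenly over the other coordinates, with alternating signs. Applying $P$ and normalizing gives $u_N(s)\in\mathbb S_N$ with $s(u_N(s))\to s$. It remains to permute its coordinates at random.

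We may assume that $\Theta_N$ gives no mass to a neighbourhood of $x=0$. Indeed, move the mass of $\{|x|<\epsilon\}$ to $x=\epsilon$. For fixed $N$, the law \eqref{LK} is continuous under this operation as $\epsilon\to0$. So for small $\epsilon=\epsilon_N$, the two matrices can be coupled to be within $1/N$ in norm with probability at least $1-N^{-2}$.

Now $M_N$ is a Poisson sum of matrices $J=xuu^*$, with intensity $N\frac{1+x^2}{x^2}\Theta_N$, minus $\frac N{N-1}(\int x^{-1}d\Theta_N)P$. For such a $J$,
\[
y_l(J,\bg)=\frac{x|u_l|^2}{1+x\sum_{k\ne l}|u_k|^2g_k}.
\]
So the entries of $Y_L$, minus $\int x^{-1}d\Theta_N$, have law $\mathcal Y(\Sigma_N,L)$.

Take $K\ge1$ with $\Sigma(|x|=K)=0$. Let one prime denote restriction to $|x|\le K$, and two primes restriction to $|x|>K$. Then $M_N=M_N'+M_N''$, and we have the following facts.
\begin{itemize}
\item We have $M_N'=\bar M+\frac N{N-1}c_NP$, where $c_N=\int x\,d\Theta'_N$ is bounded. The entries of $\bar Y+c_NI$ have law $\mathcal Y(\Sigma_N',L)$. Proposition \ref{stab} applies, with $v$ bounded and $\eps=O(1/N)$.
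\item The matrix $M_N''$ is the sum of a matrix with mean rank at most $2N\Sigma_N(|x|>K)$ and a matrix with norm at most $2\Sigma_N(|x|>K)$.
\end{itemize}
Since $\E\tr M_N'^2$ is bounded, \eqref{weyl} shows that the mean spectral laws of $M_N$, and of $D_N+M_N$, are tight.

\emph{Uniqueness.} Let $L\ne\delta_0$ solve \eqref{RDE}. Let $Y''$ be diagonal with i.i.d.\ entries of law $\mathcal Y(\Sigma'',L)$, and put $H=D_N-z+c_NI+Y''$. By Lemma \ref{cont}, the law of large numbers and \eqref{RDE}, we have $\E[L[H+\bar Y]\mid Y'']\to L$ in probability. Proposition \ref{stab} then gives
\[
L[D_N-z+Y''+M_N']\to L .
\]
As $K\to\infty$, $\mathcal Y(\Sigma'',L)\to\delta_0$. So $Y''$, like $M_N''$, is a matrix of small relative rank plus a matrix of small norm. By \eqref{rank},
\begin{equation}\label{Lconv}
L[D_N+M_N-z]\to L\quad\text{in probability.}
\end{equation}
In particular, there is at most one solution.

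\emph{Existence.} For the measure $\Sigma'$, Lemma \ref{cont} and Schauder's theorem give a solution $L_K$ of \eqref{RDE}. It has no atom at $0$, so \eqref{Lconv} gives $L[D_N+M_N'-z]\to L_K$. By \eqref{rank}, the family $(L_K)$ is Cauchy as $K\to\infty$, and its limit $L$ satisfies \eqref{Lconv}. By tightness, the mean of $L$ is the Stieltjes transform at $z$ of a probability measure $\Lambda$, the limit of the mean spectral laws. Hence $L\ne\delta_0$, and Lemma \ref{cont} allows us to pass to the limit in \eqref{RDE}.

\emph{Almost sure convergence.} Adding $xuu^*$ changes $\tr(D_N+M_N-z)^{-1}$ by at most $C\min(1,|x|)/N$. So \eqref{wu} bounds the probability of a fixed deviation by $Ce^{-cN}$. The Borel--Cantelli lemma gives b).

\emph{Continuity.} Let $(\vartheta^k,\Sigma^k)\to(\vartheta,\Sigma)$. For each $k$, choose a model, of dimension increasing with $k$, whose data are within $1/k$ of $(\vartheta^k,\Sigma^k)$ and whose mean spectral law is within $1/k$ of $\Lambda(\vartheta^k,\Sigma^k)$. Applying b) along this sequence shows that $\Lambda(\vartheta^k,\Sigma^k)\to\Lambda(\vartheta,\Sigma)$.

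\subsection{The converse}
We keep the reduction to Poisson sums. Let $\Pi_N=\frac{1+x^2}{x^2}\Theta_N$, and let $\omega(t)$ be the supremum over $N$ of the mean proportion of eigenvalues of $D_N+M_N$ outside $[-t,t]$. By assumption, $\omega(t)\to0$.

Given a permutation invariant measure $\Pi\le\Pi_N$, resample the part of the Poisson process that has intensity $N\Pi$, and let $Z$ be the resulting change in $M_N$. By \eqref{weyl}, the mean proportion of eigenvalues of $Z$ outside $[-2t,2t]$ is at most $2\omega(t)$.

First let $\Pi$ be carried by $|x|>K$, with mass $\theta=\min(\Pi_N(|x|>K),1/64)$. Then $Z=UXU^*$, where $U$ has $n\sim\text{Poisson}(2\theta N)$ unit columns and $X$ is diagonal with $|X_{ii}|>K$. Two distinct columns satisfy $\E|u^*u'|^2=1/(N-1)$, so
\[
\E\|U^*U-I\|_2^2\le8\theta^2N .
\]
Hence the number $n'$ of eigenvalues of $U^*U$ below $1/2$ has mean at most $32\theta^2N$. The matrix $Z$ has at least $n-2n'$ singular values above $K/2$. Thus
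\[
\theta\le2\theta-64\theta^2\le2\omega(K/4),
\]
and $\sup_N\Pi_N(|x|>K)\to0$ as $K\to\infty$.

Next let $\Pi$ be the restriction of $\Pi_N$ to $|x|\le K$, and put $v=\int x^2d\Pi$. Then $\E Z^2=\frac{2vN}{N-1}P$, so that $\E\tr Z^2=2v$ and
\[
\E\tr Z^4\le2K^2v+3\tr\big((\E Z^2)^2\big)\le2K^2v+24v^2 .
\]
If $v\ge K^2$, the Paley--Zygmund inequality gives $2\omega(\sqrt v/2)\ge1/26$. So $v$ is bounded uniformly in $N$.

These two bounds show that $(\Sigma_N)$ is relatively compact. As in Section \ref{conv}, the mean spectral laws of $M_N$ are then tight. By \eqref{weyl}, so is $(\vartheta_N)$. \qed

\section{Proof of Theorem \ref{iff}}

\subsection{Sufficiency}
For bounded continuous $f$, the quantities under $\E_\rho$ in \eqref{data} are continuous on $\mathcal C$. They are $O(1+r^2)$. If $\mu$ is compound Poisson with L\'evy measure $\nu$, they are bounded, being equal to
\[
\int\frac{xr}{1+x^2r^2}\,\nu(dx)\qquad\text{and}\qquad\int f(xr,s)\frac{x^2r^2}{1+x^2r^2}\,\nu(dx).
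\]
So the sufficiency statements follow from \eqref{embed} and Theorem \ref{limit}. If $\E_\rho r^2<\infty$, then \eqref{data} is continuous in $(\gamma,\sigma)$, and so $\Lambda_\rho(\vartheta,\mu)$ is continuous in $\mu$.

\subsection{Identification of the profile}
On $\mathcal C$, put $S_1=r$ and $S_k=\sum_{l\ge1}a_l^k$ for $k\ge2$. These functions are continuous and separate points.

\begin{lem}\label{ident}
A law $\rho$ on $\mathcal C$ is determined by the laws of the variables
\[
Q=a_0\E g_1+\sum_{l\ge1}a_lg_l,
\]
where $(r,a)\sim\rho$ and the $g_l$ are i.i.d., independent of $(r,a)$, with an arbitrary law of compact support in $(0,\infty)$. If $r$ has a finite exponential moment, $\rho$ is determined by the joint moments of the $S_k$.
\end{lem}

\begin{proof}
The functions $e_g(r,a)=\E[e^{-Q}\mid r,a]$ are positive and continuous, and they tend to $0$ as $r\to\infty$. They satisfy $e_ge_{g'}=e_{g+g'}$, with $g'$ independent of $g$. The $k$-th conditional cumulant of $Q$ is $S_k$ times the $k$-th cumulant of $g_1$, so the functions $e_g$ separate points. The Stone--Weierstrass theorem gives the first claim.

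For the second, the moments of $Q$ are linear combinations of joint moments of the $S_k$. They determine the law of $Q$, because $Q\le Cr$.
\end{proof}

\emph{Proof that (iii) implies (i).} By Theorem \ref{limit} c), the measures $\Sigma_{\mu,\rho_N}$ are tight when $\mu$ is a Poisson law. Hence $(r_N)$ is tight, and so is $(\rho_N)$. We show that the limit spectral laws determine any limit point $\rho$, and we work along the corresponding subsequence.

Let $v=PU_N/\sqrt N$, and let $M_\lambda$ be the sum of a Poisson$(\lambda N)$ number of copies of $vv^*$. Let $D_N$ have its entries in a fixed compact subset of $(0,\infty)$. For $t\ge0$, put $G_\lambda=(D_N+t+M_\lambda)^{-1}$. With $v$ independent of $G_\lambda$,
\[
\frac d{d\lambda}\E\tr G_\lambda=-\E\frac{v^*G_\lambda^2v}{1+v^*G_\lambda v},
\]
and the ratio is at most $\|G_0\|$.

For $k=1,2$, the rank inequality gives $\E\|G_\lambda^k-G_0^k\|_1\le C\lambda N$. For Hermitian $X$, we have $\E|u_N^*Xu_N|\le\|X\|_1/(N-1)$. Since $(r_N)$ is tight, the derivative above is continuous at $\lambda=0$, uniformly in $N$.

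The $k$ largest coordinates of $v$ sit at asymptotically independent uniform positions. The other coordinates contribute a conditional variance $O(r_N^2/k)$ to $v^*G_0v$ and to $v^*G_0^2v$. Hence this pair converges in law to $(Q(t),-Q'(t))$, where
\[
Q(t)=a_0\,\E\frac1{d_1+t}+\sum_{l\ge1}\frac{a_l}{d_l+t},\qquad d_l\text{ i.i.d.\ with law }\vartheta .
\]
So the limit spectral laws determine $\E[Q'(t)/(1+Q(t))]$.

Replacing $(D_N,t)$ by $(D_N/x,t/x)$, they determine $\E[xQ'(t)/(1+xQ(t))]$ for all $x>0$. Integrate over $t\in[0,T]$, apply $x\partial_x$, and let $T\to\infty$. We obtain $\E[xQ(0)/(1+xQ(0))]$ for all $x>0$, and thus the law of $Q(0)$. Lemma \ref{ident} concludes the proof of a). \qed

\emph{Proof of necessity in b).} By a), condition (i) holds. Let $\mu$ be the standard Gaussian law and $D_N=0$. Then $\gamma_{\mu,\rho_N}=0$, and $\Sigma_{\mu,\rho_N}$ is carried by $x=0$ and has mass $\E r_N^2$. This mass is bounded, by Theorem \ref{limit} c), so $\E_\rho r^2<\infty$.

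Suppose that $\Sigma$ is carried by $x=0$, with mass $V$, and put $V'=\int\sum_{l\ge1}s_l^2\,d\Sigma$. Then $Y$ is a centred real Gaussian variable of variance $V'$, minus $(V-V')m$. So $\Lambda(\delta_0,\Sigma)$ is the free convolution of a Gaussian law and a semicircle law, and its variance is $V$. Therefore $\E r_N^2$ converges to the variance of the limit spectral law.

Compound Poisson laws are dense among infinitely divisible laws. By the assumed continuity in $\mu$, this limit law is thus $\Lambda_\rho(\delta_0,\mu)$, whose variance is $\E_\rho r^2$. Hence $\E r_N^2\to\E_\rho r^2$, which is uniform integrability. \qed

\subsection{The case without deformation}\label{nodef}
We first extend the moment formula of Section \ref{appmom}. Let $\tilde S_{n_1,\dots,n_k}$ be the polynomial in the $S_j$ which equals $\sum a_{l_1}^{n_1}\cdots a_{l_k}^{n_k}$, summed over distinct indices $l_i\ge1$, when $a_0=0$.

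Suppose that $r$ is bounded under $\rho$, and let $U_N$ be $\sqrt{Nr}\,u_N(s)$, randomly permuted. Then the hypothesis of \cite{BC} holds, with $\Gamma=\E_\rho\tilde S$. Indeed, for $v=U_N/\sqrt N$, a sum of monomials over distinct indices is a polynomial in the sums $\sum_lv_l^i\bar v_l^j$. These sums vanish if $i+j=1$ and are bounded otherwise. So \eqref{mom} gives the moments of $\Lambda_\rho(\delta_0,\mu)$.

For general $\rho$, let $\mu$ be compound Poisson with finitely many jump sizes, all positive. Let $\rho^K$ be obtained by replacing the profile with $0$ when $r>K$. By monotonicity of eigenvalues and Theorem \ref{limit} a), the laws $\Lambda_{\rho^K}(\delta_0,\mu)$ increase stochastically to $\Lambda_\rho(\delta_0,\mu)$. So their moments converge, and \eqref{mom} remains true whenever $r$ has all its moments.

We now prove c). The proof of necessity in b) used only (i) and $D_N=0$. So it is enough to show that the law of $r$ and the laws $\Lambda_\rho(\delta_0,\mu)$, for $\mu$ as above, determine the joint moments of the $S_k$. Lemma \ref{ident} then gives (i).

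For these $\mu$, the first $k$ cumulants range over a set with nonempty interior. So \eqref{mom} determines the sum of $f(\pi)$ over all partitions $\pi$ with prescribed block sizes.

Let $\pi$ have at least two blocks, and let $h_B$ be the number of edges of $G_\pi$ that leave the block $B$ and are not loops. In an acyclic colouring, a loop at $B$ receives either a colour carried by another edge at $B$, or a colour used nowhere else. All these choices are allowed. Moreover,
\[
\sum_i\tilde S_{n_1,\dots,n_i+1,\dots,n_k}+\tilde S_{n_1,\dots,n_k,1}=r\,\tilde S_{n_1,\dots,n_k}.
\]
Erasing the loops one at a time, we get
\begin{equation}\label{loop}
f(\pi)=\sum_\chi\prod_{B\in\pi}\E_\rho\big[r^{|B|-h_B}\tilde S_{n_\chi(B)}\big],
\end{equation}
where $\chi$ runs over the acyclic colourings of the loopless graph. The entries of $n_\chi(B)$ add up to $h_B$.

We show by induction on $j$ that the numbers
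\[
\E_\rho[r^iS_{k_1}\cdots S_{k_q}],\qquad i\ge0,\quad k_1,\dots,k_q\ge2,\quad k_1+\dots+k_q=j,
\]
are determined. The case $j=0$ is given by the law of $r$. For $j\ge2$, fix $n\ge j$ and consider the partitions of $n+j$ points with block sizes $n,k_1,\dots,k_q$.

If $h_B<j$ for all blocks, then $f(\pi)$ is determined by \eqref{loop} and the induction hypothesis. Otherwise, each point outside the block of size $n$ has both of its cyclic neighbours in that block. Such partitions exist, since $n\ge j$. For them, the loopless graph is a star with multiple edges, and a colouring is acyclic exactly when the edges at each leaf all have the same colour. Summing over the partitions of the set of leaves gives
\[
f(\pi)=\E_\rho[r^{n-j}S_{k_1}\cdots S_{k_q}]\prod_{i=1}^q\E_\rho S_{k_i},
\]
so this quantity is determined. Taking $q=1$ and $n=j$ determines $\E_\rho S_j\ge0$. If it vanishes, then $a=0$ almost surely and we are done. Otherwise all the $\E_\rho S_k$ are positive, and we divide by their product. This completes the induction and the proof of Theorem \ref{iff}. \qed

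\section{Proofs of the applications}

When $p/N\to\lambda$, replacing $p$ by a Poisson$(\lambda N)$ variable is almost surely a perturbation of rank $o(N)$. So Theorem \ref{heavy} and Corollary \ref{MPcrit} concern $\PP^{(\mu)}_{U_N}$ for $\mu$ the Poisson law with parameter $\lambda$.

\subsection{Proof of Proposition \ref{BCcase}}
The hypothesis gives $\E|\one^*U_N|^2=O(N)$. So $\|U_N-PU_N\|^2/N\to0$ in probability, and the limit points of the profile can be computed without centring. The joint moments of the $S_k$ then converge, because they are sums of terms $\E\tilde S$, which tend to values of $\Gamma$. In particular, the moments of $r_N$ are bounded, and every limit point satisfies $\E r^n\le C^n|\Part(n)|$. Hence $r$ has exponential moments, and Lemma \ref{ident} shows that the limit point is unique. \qed

\subsection{Proof of Corollary \ref{MPcrit}}
The two conditions say that the profile tends to $(1,0)$. In that case \eqref{RDE} is the Marchenko--Pastur equation $m=(\lambda/(1+m)-z)^{-1}$.

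Conversely, suppose that the limit is the Marchenko--Pastur law. By Theorem \ref{limit} c), the profiles are tight; let $\rho$ be a limit point. By \eqref{mom} and the truncation of Section \ref{nodef}, the first two moments of the limit are $\lambda\E r$ and $\lambda\E r^2+(\lambda\E r)^2$, whether finite or not. So $\E r=\E r^2=1$, that is, $r=1$.

Non-crossing partitions then have weight $f(\pi)=1$, by \cite[Lemma 6.3]{BC}. The only crossing partition of four points adds $\lambda^2(\E S_2)^2$ to the fourth moment. Hence $S_2=0$ almost surely. \qed

\subsection{Proof of Theorem \ref{heavy}}
The ordered squared moduli of the coordinates of $u=\xi/\|\xi\|$ converge in law to the Poisson--Dirichlet law $PD(\kappa,0)$, for which $s_0=0$ \cite{LWZ,PY}. For each $k$,
\[
\|u-Pu\|\le\sqrt{k/N}+\Big(1-\sum_{l\le k}s_l(u)\Big)^{1/2},
\]
so centring has no effect. Theorem \ref{iff} therefore applies with $r=1$. In \eqref{RDE}, $d+Y$ is the sum of the points of a Poisson process with intensity $\lambda\,\E[w^{-1};\,w/(1+q)\in\cdot\,]$.

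The matrices are nonnegative. So by \eqref{Lconv}, the solution $L$ at $z=-t+i\eta$ is carried by $\{\Re g\ge0,\ |g|\le1/t\}$, and it converges as $\eta\to0$ to a law on $[0,1/t]$. Since $|1+q|\ge1$, the equation passes to the limit $z=-t$.

We use two known facts. First, by size-biased deletion \cite{PY}, $w$ has the Beta$(1-\kappa,\kappa)$ law and $q=(1-w)\hat Q$, where $\hat Q$ is an independent average of the $g_l$ with $PD(\kappa,\kappa)$ weights. Second, Tsilevich's identity \cite{Ts,Pi} gives
\[
\E(1+\hat Q)^{-\kappa}=1/\E(1+g_1)^\kappa .
\]
The change of variable $y=w/(1+(1-w)\hat Q)$ yields
\[
w^{-1-\kappa}(1-w)^{\kappa-1}dw=(1+\hat Q)^{-\kappa}\,y^{-1-\kappa}(1-y)^{\kappa-1}dy .
\]
Hence $d+Y$ has the law of $Z_\tau$ with $\tau=\lambda/\E(1+g_1)^\kappa$, and $g_1$ has the law of $1/(Z_\tau+t)$. These are the announced equations.

Finally, $h(\tau)=\E(1+(Z_\tau+t)^{-1})^\kappa$ is at least $1$, and it is $t^{-2}$-Lipschitz because $\E Z_1=1$. So every solution lies in $[0,\lambda]$, and $\tau h(\tau)$ is strictly increasing there when $t^2>\lambda$. \qed

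\section{Appendix}

\subsection{Perturbations of small rank or small norm}
For $H,H'\in\HH$ and $\|B\|\le1$, both $W(L[H],L[H'])$ and $|\tr B(H^{-1}-H'^{-1})|$ are bounded by
\begin{equation}\label{rank}
\frac1N\|H^{-1}-H'^{-1}\|_1\le\min\Big(\frac{2\rank(H-H')}{\eta N},\ \frac{\|H-H'\|}{\eta^2}\Big).
\end{equation}
If $n_t(A)$ is the number of singular values of $A$ larger than $t$, Weyl's inequalities give
\begin{equation}\label{weyl}
n_{t+t'}(A+A')\le n_t(A)+n_{t'}(A').
\end{equation}

\subsection{Concentration and smoothing}
Let $f$ be a bounded real function of a Poisson process with intensity $\Pi$, and let $D_xf$ be its increment when the point $x$ is added. Then, by \cite{Wu},
\begin{equation}\label{poinc}
\Var f\le\E\int|D_xf|^2\,\Pi(dx).
\end{equation}
If moreover $|D_xf|\le b$ and $\int|D_xf|^2\Pi(dx)\le c$, then, by \cite[Proposition 3.1]{Wu},
\begin{equation}\label{wu}
\PP(|f-\E f|>t)\le2\exp\Big(-\frac t{2b}\log\Big(1+\frac{bt}c\Big)\Big).
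\end{equation}

Let $\zeta$ be a smooth probability density on $\C$ with compact support, and put $\zeta_\delta=\delta^{-2}\zeta(\cdot/\delta)$ for $\delta\le1$. For laws on $\D$, we have $W(\nu,\nu')\le C\delta+C\|(\nu-\nu')*\zeta_\delta\|_{L^1}$. So for a random law $\nu$ on $\D$,
\begin{equation}\label{smooth}
\E W(\nu,\E\nu)\le C\delta+C\sup_y\Var\big(\nu*\zeta_\delta(y)\big)^{1/2}.
\end{equation}

\subsection{The moment formula}\label{appmom}
The hypothesis of \cite{BC} is that $U_N$ is exchangeable, has moments of all orders, and satisfies
\begin{gather*}
\E\big[U_N(i_1)\cdots U_N(i_n)\overline{U_N(i_{n+1})}\cdots\overline{U_N(i_{2n})}\big]=O\big(N^{n-|\{i_1,\dots,i_{2n}\}|}\big),\\
\E\prod_{j=1}^k\frac{|U_N(j)|^{2n_j}}{N^{n_j-1}}\longrightarrow\Gamma(n_1,\dots,n_k)\le C^{n_1+\dots+n_k}.
\end{gather*}

Let $\Part(k)$ be the set of partitions of $\{1,\dots,k\}$. For $\pi\in\Part(k)$, let $G_\pi$ be the directed multigraph obtained from the cycle $1\to2\to\dots\to k\to1$ by merging the points of each block. A colouring $\chi$ is a partition of its edges. It is \emph{acyclic} if the bipartite graph that joins each block to the colours of its incident edges is a tree. In that case, each colour enters a block as many times as it leaves it \cite[Section 5]{BC}. Let $n_\chi(B)$ be the list of the nonzero numbers of edges of each colour leaving $B$.

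Under the above hypothesis, if $\mu$ has all its moments and has cumulants $c_j(\mu)$, the $k$-th moment of the limit spectral law is
\begin{equation}\label{mom}
\sum_{\pi\in\Part(k)}f(\pi)\prod_{B\in\pi}c_{|B|}(\mu),\qquad f(\pi)=\sum_{\chi\text{ acyclic}}\ \prod_{B\in\pi}\Gamma(n_\chi(B)).
\end{equation}
This is \cite[Theorem 2.6 and Lemma 6.3]{BC}. We use it only when the L\'evy measure of $\mu$ has compact support.

\end{document}
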